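\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\oZ}{\overline Z}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
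\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Intersection Theory on Closures of Linear Varieties\\ in Arbitrary Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\oZ$ be the closure of a linear subvariety $Z$ of a torus in a complete toric variety, whose fan $\Sigma$ need not be related to $\Trop(Z)$ in any way. If $\oZ$ is smooth, we identify its integral Chow ring with an explicit ring of tropical cycles on $\Trop(Z)$. For singular $\oZ$ we show that $\Trop(Z)$ and $\Sigma$ do not determine the Chow cohomology. They do always determine the intersection cohomology Betti numbers, which we compute from Minkowski weights.
\end{abstract}

\section{Introduction}

Fulton and Sturmfels \cite{FS97} identified the Chow cohomology of a complete toric variety with the Minkowski weights on its fan. Gross \cite{Gro15} extended this to linear subvarieties. Let $T$ be a torus over an algebraically closed field $K$. A subvariety $Z\subseteq T$ is \emph{linear} if its ideal is generated by polynomials of degree one in some basis of characters. Gross's theorem says that if $\Sigma$ is unimodular and $|\Sigma|=|\Trop(Z)|$, then the Chow ring of the closure $\oZ\subseteq X_\Sigma$ is the group $M^*(\Sigma)$ of Minkowski weights, equipped with the tropical intersection product of \cite{FR13,Sha13}.

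In this paper we remove both hypotheses on the fan and ask only that $\oZ$ be complete. Completing the fan does not change $\oZ$ in that case, so we let $\Sigma$ be an arbitrary complete fan. Then $\oZ$ may meet torus orbits in excess dimension, and $\Sigma$ induces no fan structure on $\Trop(Z)$. We therefore work on an auxiliary fan and single out the weights that belong to $\oZ$.

To state the result, suppose first that $\Sigma$ is projective, with strictly convex piecewise linear function $\phi$. Let $\Delta$ be a unimodular fan with support $|\Trop(Z)|$, each of whose cones lies in a cone of $\Sigma$. We write $\Delta^\delta$ for the star of $\Delta$ at a cone $\delta$, and $c^\delta$ for the star of a weight $c$. Intersection with $\phi$ makes each $M^*(\Delta^\delta)_\Q$ a graded $\Q[\phi]$-module. For any such module $V$ put
\begin{equation}\label{eq:P}
P_jV=\sum_{2a\le j}\Q[\phi]\cdot\ker\bigl(\phi^{\,j-2a+1}\colon V^a\to V^{j-a+1}\bigr),\qquad \Gr_jV=P_jV/P_{j-1}V .
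\end{equation}
Thus $P_jV$ consists of the elements that have a Lefschetz decomposition of the shape found on a $j$-dimensional variety. The group of \emph{Lefschetz weights} is
\begin{equation}\label{eq:L}
L^*(\Delta)=\bigl\{c\in M^*(\Delta)\ \big|\ c^\delta\in P_{\dim\Delta^\delta}\,M^*(\Delta^\delta)_\Q\text{ for all }\delta\in\Delta\bigr\}.
\end{equation}
If $\Sigma$ is not projective, one uses a separate convex function for each cone of $\Sigma$; see Definition~\ref{def:adapted}. In both cases $L^*(\Delta)$ is obtained from $\Trop(Z)$ and $\Sigma$ by linear algebra. Cohomology will have coefficients in $\Lambda=\overline{\Q}_\ell$, for a prime $\ell$ invertible in $K$.

\begin{thm}\label{thm:main}
Let $Z\subseteq T$ be a linear subvariety of dimension $d$, let $\Sigma$ be any complete fan, and let $\oZ$ be the closure of $Z$ in $X_\Sigma$.
\begin{enumerate}
\item[(a)] If $\oZ$ is smooth, then $L^*(\Delta)$ is closed under the tropical intersection product on $\Trop(Z)$, and there is a canonical ring isomorphism
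\[A^*(\oZ)\cong L^*(\Delta).\]
\item[(b)] Whatever the singularities of $\oZ$, its intersection cohomology vanishes in odd degrees, and the numbers $\dim\IH^{2k}(\oZ)$ depend only on $\Trop(Z)$ and $\Sigma$. If $\Sigma$ is projective, there is a canonical isomorphism
\[
\IH^{2k}(\oZ)\cong\ker\Bigl(\Gr_dM^k(\Delta)_\Q\longrightarrow\bigoplus_{\rho}\Gr_dM^k(\Delta^\rho)_\Q\Bigr)\otimes\Lambda ,
\]
where $\rho$ runs over the rays of $\Delta$ and the map takes stars.
\item[(c)] Smoothness cannot be omitted in (a). Already for $X_\Sigma=(\PP^2)^3$, the rank of $A^1(\oZ)$ is not determined by $\Trop(Z)$ and $\Sigma$.
\end{enumerate}
\end{thm}

If $\Delta$ is a subfan of the projective fan $\Sigma$, then hard Lefschetz gives $L^*(\Delta)=M^*(\Delta)$, and (a) becomes the statement of \cite{Gro15}. That statement is an input to our proof. Part (a) also covers varieties whose Chow rings are not generated by divisors, such as the Grassmannians of lines in their Pl\"ucker embeddings. For singular $\oZ$ and non-projective $\Sigma$ we obtain a formula for the Betti numbers (Theorem~\ref{thm:betti}), but no description of the groups themselves.

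The closest earlier extension of Gross's theorem is due to Schock \cite{Sch21}. Building on work of Amini and Piquerez (see \cite{AP23}), he allows the larger class of quasilinear complex varieties and fans that are not unimodular, but he keeps the condition $|\Sigma|=|\Trop(Z)|$. Parts (a) and (b) hold for quasilinear varieties too (Remark~\ref{rem:quasilinear}). Combinatorial descriptions of $\IH^*(\oZ)$ are known for $Z=T$ \cite{DL91,Fie91} and for particular ambient varieties, notably for reciprocal planes \cite{EPW16} and for closures in $(\PP^1)^n$ \cite{HW17,BHMPW}. In those cases the local intersection cohomology is itself combinatorial. This fails for general $\Sigma$: in the example behind (c), the tropical data do not even determine whether $\oZ$ is smooth.

Two of our tools come from elsewhere. De Cataldo and Migliorini \cite{dCM05} showed that the perverse filtration of a map is the filtration \eqref{eq:P} for an ample class on the target. Amini, Huh and Larson \cite{AHL25} have studied this filtration for abstract Lefschetz modules, including Chow rings of matroids. The idea of locating intersection cohomology by means of weights appears in \cite{Dur95,HS06,Mor08}.

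The plan of the paper is the following. Section~\ref{sec:prelim} collects what we need about the closure $Y$ of $Z$ in $X_\Delta$, which is a resolution of $\oZ$, and proves two lemmas on perverse sheaves. In Section~\ref{sec:main} we apply the decomposition theorem to $Y\to\oZ$. We make no attempt to find the individual summands. Instead we show that all summands supported on the boundary are detected by restriction to the strata of $Y$, in perverse degrees that classes from $\oZ$ cannot reach. This proves (a). We then resolve the intersection complex of $\oZ$ by perverse sheaves attached to the strata, which proves (b), and we finish with examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N$ is the cocharacter lattice of $T$, the subvariety $Z\subseteq T$ is linear of dimension $d$, the fan $\Sigma$ in $N_{\mathbb R}$ is complete, and $X=X_\Sigma$. For a cone $\sigma$ we write $U_\sigma$, $O(\sigma)$ and $V(\sigma)$ for the affine chart, the orbit and the orbit closure, and $N(\sigma)$ for the cocharacter lattice of $O(\sigma)$. We use freely that every fan has a completion, and that every complete fan has a projective unimodular refinement. Tate twists are omitted.

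\subsection{Minkowski weights and tropical compactifications}

A Minkowski weight of codimension $k$ on a pure-dimensional fan is an integer function on its cones of codimension $k$ that satisfies the balancing condition. Intersection with a piecewise linear function \cite{AR10} raises the codimension by one.

Let $\Delta$ be a unimodular fan with support $|\Trop(Z)|$, and let $Y$ be the closure of $Z$ in $X_\Delta$. For $\delta\in\Delta$ put
\[Y_\delta=Y\cap V(\delta),\qquad d_\delta=d-\dim\delta=\dim\Delta^\delta .\]

\begin{prop}\label{prop:input}
The following hold for every $\delta\in\Delta$.
\begin{enumerate}
\item[(i)] $Y_\delta$ is a smooth complete variety of dimension $d_\delta$, in which $Y\cap O(\delta)$ is dense.
\item[(ii)] Sending $c$ to the weight $\epsilon\mapsto\deg(c\cap[Y_\epsilon])$ defines a ring isomorphism $A^*(Y_\delta)\to M^*(\Delta^\delta)$. Restriction to a smaller stratum corresponds to taking the star. Multiplication by a toric divisor corresponds to intersection with its piecewise linear function.
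\item[(iii)] $A^p(Y_\delta)$ is generated by the classes $[Y_\epsilon]$ with $\epsilon\ge\delta$ and $d_\epsilon=d_\delta-p$.
\item[(iv)] The cycle class map $A^*(Y_\delta)\otimes\Lambda\to H^*(Y_\delta)$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Lemma 3.3, Prop.~3.5, Cor.~3.6]{Gro15}, $Y_\delta$ is the closure of a linear subvariety of $O(\delta)$ with tropicalization $\Delta^\delta$. It is smooth because linear varieties are sch\"on; see \cite{Tev07} and \cite[Thm.~1.5]{LQ11}. Parts (ii) and (iii) are \cite[Thm.~1.1, Thm.~3.13, Cor.~3.8]{Gro15}, together with the projection formula.

For (iv) we use the diagonal argument of \cite{ES93}. The products of open strata stratify $Y_\delta\times Y_\delta$ by open subsets of affine spaces, so their closures generate its Chow groups. Hence the diagonal has class $\sum a_i\times b_i$ with $a_i,b_i\in A^*(Y_\delta)$. Therefore $x=\sum\deg(xa_i)\,b_i$ for every $x$ in $H^*(Y_\delta)$, and likewise for every $x$ in $A^*(Y_\delta)\otimes\Lambda$. The first identity gives surjectivity and the second gives injectivity.
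\end{proof}

From now on we identify $M^k(\Delta^\delta)\otimes\Lambda$ with $H^{2k}(Y_\delta)$. When \eqref{eq:P} is applied to cohomology, $H^{2k}$ is placed in degree $k$.

\subsection{Lefschetz weights}

The filtration \eqref{eq:P} commutes with direct sums and with extension of scalars. It is preserved by every degree-preserving map that commutes with $\phi$.

\begin{lem}\label{lem:strings}
Let $V=\bigoplus_bV_b$ be a finite-dimensional direct sum of graded modules such that $\phi^{\,b-2a}\colon V_b^a\to V_b^{b-a}$ is bijective whenever $2a\le b$. Then $P_jV=\bigoplus_{b\le j}V_b$.
\end{lem}

\begin{proof}
The Lefschetz decomposition says that $P_bV_b=V_b$, so $P_jV_b=V_b$ for $b\le j$. If $b>j\ge 2a$, then $j-2a+1\le b-2a$, so $\phi^{\,j-2a+1}$ is injective on $V_b^a$. Thus $P_jV_b=0$ for $b>j$.
\end{proof}

For every $\sigma\in\Sigma$ fix a projective fan $\Pi_\sigma$ in $N(\sigma)_{\mathbb R}$ that refines the star $\Sigma^\sigma$, and a strictly convex integral piecewise linear function $\phi_\sigma$ on $\Pi_\sigma$. If $\Sigma$ is projective, we take $\Pi_\sigma=\Sigma^\sigma$ and let all $\phi_\sigma$ be induced by one strictly convex function $\phi$ on $\Sigma$.

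\begin{defn}\label{def:adapted}
A unimodular fan $\Delta$ with support $|\Trop(Z)|$ is \emph{adapted} if the following two conditions hold for every $\delta\in\Delta$.
\begin{enumerate}
\item[(i)] $\delta$ lies in a cone of $\Sigma$. We denote the smallest such cone by $\sigma(\delta)$.
\item[(ii)] The projection $N(\delta)\to N(\sigma(\delta))$ maps every cone of $\Delta^\delta$ into a cone of $\Pi_{\sigma(\delta)}$.
\end{enumerate}
We then let $\phi$ act on $M^*(\Delta^\delta)$ as intersection with the pull-back of $\phi_{\sigma(\delta)}$, and we define $L^*(\Delta)$ by \eqref{eq:L}.
\end{defn}

Adapted fans exist: subdivide $|\Trop(Z)|$ by $\Sigma$ and by the preimages of all $\Pi_\sigma$, and refine to a unimodular fan. For projective $\Sigma$, condition (ii) follows from (i), and we recover the definition in the introduction.

Fix an adapted fan $\Delta$. The identity of $N$ induces a proper morphism
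\[f\colon Y\to X\]
with image $\oZ$ and with $f^{-1}(T)=Z$. It sends $Y\cap O(\delta)$ into $O(\sigma(\delta))$, and $Y_\delta$ into $V(\sigma(\delta))$. Hence for $\sigma\in\Sigma$ we have
\begin{equation}\label{eq:complement}
Y\setminus f^{-1}(U_\sigma)=\bigcup_{\rho\not\subseteq\sigma}Y_\rho ,
\end{equation}
where $\rho$ runs over rays of $\Delta$. By (ii), for $\sigma=\sigma(\delta)$ the restriction of $f$ to $Y_\delta$ factors as
\[Y_\delta\xrightarrow{\ g_\delta\ }X_{\Pi_\sigma}\xrightarrow{\ q_\sigma\ }X ,\]
and $\phi$ acts on $H^*(Y_\delta)$ as the pull-back of an ample class along $g_\delta$. Over $U_\sigma$, the map $q_\sigma$ is the closed embedding $O(\sigma)\to U_\sigma$.

\begin{lem}\label{lem:refine}
Every unimodular refinement $\Delta'$ of $\Delta$ is adapted, and the induced map $\pi\colon Y'\to Y$ satisfies $\pi^*L^*(\Delta)\subseteq L^*(\Delta')$.
\end{lem}

\begin{proof}
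Let $\delta'\in\Delta'$, and let $\delta$ be the smallest cone of $\Delta$ containing it. Then $\sigma(\delta')=\sigma(\delta)$, and every cone of $\Delta'$ containing $\delta'$ lies in a cone of $\Delta$ containing $\delta$. So $\Delta'$ is adapted, and $\pi$ restricts to a map $Y'_{\delta'}\to Y_\delta$ over $X_{\Pi_{\sigma(\delta)}}$. Pull-back along this map commutes with $\phi$ and therefore preserves $P_{d_\delta}$. Since $d_\delta\le d_{\delta'}$, the claim follows.
\end{proof}

\subsection{Perverse sheaves}

We write $\pH^j$ and $\ptau$ for perverse cohomology and perverse truncation. All varieties and maps below are defined over a finitely generated subring of $K$. Injectivity and exactness statements for the associated perverse sheaves, and ranks of cohomology groups, can be tested on the fiber over a general closed point; see \cite[\S6.1]{BBD82} and \cite[\S1]{HS06}. In arguments that use weights we therefore take $K$ to be the algebraic closure of a finite field over which everything is defined. Semisimplicity and splittings are always understood over $K$.

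We use the following results of \cite[\S\S4.1, 5.1, 5.3, 5.4]{BBD82}.
\begin{enumerate}
\item[(P1)] The constant sheaf on a smooth variety is pure of weight $0$. Proper push-forward and perverse truncation preserve purity. A pure complex $\mathcal G$ of weight $0$ is isomorphic to $\bigoplus_b\pH^b(\mathcal G)[-b]$, and $\pH^b(\mathcal G)$ is pure of weight $b$. Pure perverse sheaves are semisimple.
\item[(P2)] If $g$ is projective, $\eta$ is a relatively ample class and $\mathcal P$ is a pure perverse sheaf, then $\eta^p\colon\pH^{-p}(Rg_*\mathcal P)\to\pH^{p}(Rg_*\mathcal P)$ is an isomorphism for all $p\ge0$.
\item[(P3)] If $\mathcal G$ has weights $\le w$, then so has $Rg_!\mathcal G$, and $\pH^b(\mathcal G)$ has weights $\le w+b$. Mixed perverse sheaves have a unique weight filtration, and morphisms are strict for it. We denote its graded pieces by $\gr^W_b$.
\item[(P4)] If $u$ is an affine open embedding, then $u_!$ is exact for the perverse $t$-structure. For any variety $S$ we have $\Lambda_S\in{}^pD^{\le\dim S}$.
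\end{enumerate}

The first lemma is the description of the perverse filtration from \cite{dCM05}.

\begin{lem}\label{lem:perverse}
Let $g\colon V\to S$ be a morphism from a smooth complete variety without odd cohomology to a projective variety, and let $\phi$ be the pull-back of an ample class. Then
\[P_jH^*(V)=\ker\bigl(H^*(V)\to H^*(S,\ptau_{>j}Rg_*\Lambda)\bigr).\]
Moreover $\Gr_bH^i(V)=H^{i-b}(S,\pH^b(Rg_*\Lambda))$, compatibly with pull-back along morphisms over $S$.
\end{lem}

\begin{proof}
By (P1) we have $H^i(V)\cong\bigoplus_bH^{i-b}(S,\pH^b(Rg_*\Lambda))$, compatibly with $\phi$, and the displayed kernel is the sum of the terms with $b\le j$. By (P2) for the map from $S$ to a point, this decomposition satisfies the hypothesis of Lemma~\ref{lem:strings}. That proves the first assertion. The second follows because perverse truncation is functorial.
\end{proof}

\begin{lem}\label{lem:detect}
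Let $g\colon V\to U$ be proper with $V$ smooth. Let $O\subseteq U$ be closed, and write $E=g^{-1}(O)$ as a finite union of closed subsets $E_i$. Then every perverse subsheaf $\cS\subseteq\pH^j(Rg_*\Lambda_V)$ supported on $O$ injects into $\bigoplus_i\pH^j(Rg_*\Lambda_{E_i})$.
\end{lem}

\begin{proof}
We may take for $\cS$ the largest such subsheaf. It is defined over the finite field and is pure of weight $j$. By (P1), $\cS[-j]$ is a direct summand of $Rg_*\Lambda_V$. By proper base change, $Rg_*\Lambda_V\to Rg_*\Lambda_E$ is restriction to $O$, which is an isomorphism on any summand supported on $O$. So $\cS$ injects into $\pH^j(Rg_*\Lambda_E)$.

Now consider the exact sequence of sheaves
\[0\to\Lambda_E\to\bigoplus_i\Lambda_{E_i}\to\mathcal Q\to0 .\]
The sheaf $\mathcal Q$ has weights $\le0$. The kernel of $\pH^j(Rg_*\Lambda_E)\to\bigoplus_i\pH^j(Rg_*\Lambda_{E_i})$ is a quotient of $\pH^{j-1}(Rg_*\mathcal Q)$, so it has weights $\le j-1$ by (P3). It therefore meets $\cS$ trivially.
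\end{proof}

\section{Closures in Arbitrary Toric Varieties}\label{sec:main}

We keep the adapted fan $\Delta$ and the map $f\colon Y\to X$, and we put
\[\cF=Rf_*\Lambda_Y,\qquad\cF_\delta=Rf_*\Lambda_{Y_\delta}.\]
Let $\IC$ be the intersection complex of $\oZ$, regarded as a perverse sheaf on $X$, so that $\IH^i(\oZ)=H^{i-d}(X,\IC)$. Since $\cF|_T=\Lambda_Z$, (P1) gives a decomposition
\begin{equation}\label{eq:decomp}
\cF\cong\IC[-d]\oplus\cK
\end{equation}
with $\cK$ supported on $X\setminus T$. We fix one, and use it to regard $H^*(X,\cK)$ as a subspace of $H^*(Y)$.

\subsection{The Chow ring of a smooth closure}

For $\delta\in\Delta$ consider the pure complex
\[\cE_\delta=Rq_{\sigma(\delta)*}\;\ptau_{>d_\delta}\,Rg_{\delta*}\Lambda_{Y_\delta}\]
on $X$. Restriction followed by truncation defines a morphism $\cF\to\cF_\delta\to\cE_\delta$. Let
\[r\colon\cF\to\cE=\bigoplus_{\delta\in\Delta}\cE_\delta\]
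be the sum of these morphisms. Lemma~\ref{lem:perverse}, applied to every $g_\delta$, shows that
\begin{equation}\label{eq:kernel}
L^*(\Delta)\otimes\Lambda=\ker\bigl(H^*(r)\colon H^*(Y)\to H^*(X,\cE)\bigr).
\end{equation}

\begin{lem}\label{lem:easy}
We have $f^*H^*(\oZ)\subseteq L^*(\Delta)\otimes\Lambda$.
\end{lem}

\begin{proof}
Let $\delta\in\Delta$ and $S=g_\delta(Y_\delta)$. The map $Y_\delta\to\oZ$ factors through $S$, so the restriction to $Y_\delta$ of a class from $\oZ$ comes from $H^*(S)$. Since $\dim S\le d_\delta$, the composite $\Lambda_S\to Rg_{\delta*}\Lambda\to\ptau_{>d_\delta}Rg_{\delta*}\Lambda$ is zero by (P4).
\end{proof}

The next proposition is the heart of the proof of Theorem~\ref{thm:main}(a). It makes no assumption on $\oZ$.

\begin{prop}\label{prop:key}
If $Y$ is projective, then $(L^*(\Delta)\otimes\Lambda)\cap H^*(X,\cK)=0$.
\end{prop}

\begin{proof}
We first show that $\pH^j(r)\colon\pH^j(\cK)\to\pH^j(\cE)$ is injective for every $j$. Suppose that its kernel $\cS$ is nonzero. Choose $\sigma\in\Sigma$ minimal such that $O(\sigma)$ meets the support of $\cS$. Then $\sigma\neq0$, and the restriction of $\cS$ to $U_\sigma$ is nonzero and supported on the closed orbit $O(\sigma)$. Until we reach a contradiction, all complexes are restricted to $U_\sigma$. We claim:
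\begin{equation}\label{eq:claim}
\text{if $\sigma(\epsilon)\ge\sigma$ and $d_\epsilon<j$, then $\cS$ maps to zero in $\pH^j(\cF_\epsilon)$.}
\end{equation}
If $\sigma(\epsilon)\ne\sigma$, then $f(Y_\epsilon)$ misses $U_\sigma$, so $\cF_\epsilon=0$. If $\sigma(\epsilon)=\sigma$, then $\cE_\epsilon=\ptau_{>d_\epsilon}\cF_\epsilon$, because $q_\sigma$ is a closed embedding over $U_\sigma$. Hence $\pH^j(\cF_\epsilon)=\pH^j(\cE_\epsilon)$, and $\cS$ maps to zero there by definition. This proves \eqref{eq:claim}.

Let $\eta$ be an ample class on $Y$ and put $p=\max(d-j,0)$. By (P2) for $\Lambda_Y[d]$, the map $\eta^p\colon\pH^j(\cF)\to\pH^{j+2p}(\cF)$ is an isomorphism. Thus $\eta^p\cS$ is a nonzero subsheaf of $\pH^{j+2p}(\cF)$ supported on $O(\sigma)$.

Take any $\delta\in\Delta$ with $\sigma(\delta)=\sigma$. By Proposition~\ref{prop:input}(iii) we can write
\[\eta^p|_{Y_\delta}=\sum_\epsilon a_\epsilon[Y_\epsilon],\qquad\epsilon\ge\delta,\quad d_\epsilon=d_\delta-p ,\]
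the sum being empty if $p>d_\delta$. The morphism $\Lambda_{Y_\delta}\to\Lambda_{Y_\delta}[2p]$ defined by $[Y_\epsilon]$ is the restriction to $\Lambda_{Y_\epsilon}$ followed by the Gysin morphism. Consequently the composite
\[\pH^j(\cF)\xrightarrow{\ \eta^p\ }\pH^{j+2p}(\cF)\longrightarrow\pH^{j+2p}(\cF_\delta)\]
factors through the restriction map $\pH^j(\cF)\to\bigoplus_\epsilon\pH^j(\cF_\epsilon)$. As $\sigma\ne0$ we have $\delta\ne0$, and so $d_\epsilon\le d-1-p<j$. By \eqref{eq:claim}, the composite vanishes on $\cS$.

So $\eta^p\cS$ restricts to zero on every $Y_\delta$ with $\sigma(\delta)=\sigma$. Over $U_\sigma$ the union of these $Y_\delta$ is $f^{-1}(O(\sigma))$. This contradicts Lemma~\ref{lem:detect}, and the injectivity of $\pH^j(r)$ on $\pH^j(\cK)$ follows.

By (P1), $\cE$ is the direct sum of its shifted perverse cohomology sheaves, and these are semisimple. Choosing retractions $\pH^j(\cE)\to\pH^j(\cK)$, we obtain a morphism $s\colon\cE\to\bigoplus_j\pH^j(\cK)[-j]$ such that $s\circ r|_{\cK}$ is an isomorphism on all perverse cohomology sheaves. Then $s\circ r|_\cK$ is an isomorphism, so $H^*(r)$ is injective on $H^*(X,\cK)$. Now apply \eqref{eq:kernel}.
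\end{proof}

Recall that $\oZ$ is \emph{rationally smooth} if $\IC=\Lambda_{\oZ}[d]$.

\begin{thm}\label{thm:smooth}
If $\oZ$ is rationally smooth, then $f^*$ is a ring isomorphism from $H^*(\oZ)$ onto $L^*(\Delta)\otimes\Lambda$. If $\oZ$ is smooth, then
\[A^*(\oZ)\to M^*(\Delta),\qquad c\mapsto\bigl(\delta\mapsto\deg(c\cap f_*[Y_\delta])\bigr)\]
is an injective ring homomorphism with image $L^*(\Delta)$.
\end{thm}

\begin{proof}
Let $\oZ$ be rationally smooth. The composite $\Lambda_{\oZ}\to\cF\to\IC[-d]=\Lambda_{\oZ}$ is an isomorphism over $Z$, hence everywhere. So $f^*$ is injective and
\[H^*(Y)=f^*H^*(\oZ)\oplus H^*(X,\cK).\]
If $Y$ is projective, Lemma~\ref{lem:easy} and Proposition~\ref{prop:key} give $L^*(\Delta)\otimes\Lambda=f^*H^*(\oZ)$. In general, choose a unimodular refinement $\Delta'$ of $\Delta$ that is a subfan of a projective fan, so that $Y'$ is projective. By Lemma~\ref{lem:refine},
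\[\pi^*(L^*(\Delta)\otimes\Lambda)\subseteq L^*(\Delta')\otimes\Lambda=\pi^*f^*H^*(\oZ).\]
Since $\pi$ is a birational morphism of smooth complete varieties, $\pi^*$ is injective. Together with Lemma~\ref{lem:easy} this gives the same equality for $\Delta$.

Now let $\oZ$ be smooth, and regard $f$ as a map to $\oZ$. Under Proposition~\ref{prop:input}(ii) the map in the statement is $f^*\colon A^*(\oZ)\to A^*(Y)$. It is a ring homomorphism, and it is injective because $f_*f^*=\mathrm{id}$. Its image lies in $L^*(\Delta)$ by Lemma~\ref{lem:easy}. Conversely, let $c\in L^*(\Delta)$. Its cohomology class is $f^*\beta$ for some $\beta\in H^*(\oZ)$, so the class of $c-f^*f_*c$ is $f^*\beta-f^*f_*f^*\beta=0$. The group $A^*(Y)=M^*(\Delta)$ is torsion-free, so it embeds in $H^*(Y)$ by Proposition~\ref{prop:input}(iv). Hence $c=f^*f_*c$.
\end{proof}

\subsection{Intersection cohomology of $\oZ$}

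Let $\sigma\in\Sigma$, and let $\delta\in\Delta$ be contained in $\sigma$. Denote by $\Delta(\delta,\sigma,a)$ the set of cones of $\Delta$ spanned by $\delta$ and $a$ further rays, none of which lies in $\sigma$. After ordering the rays of $\Delta$, we obtain for every $b$ two complexes with terms
\[
\cC_b^a(\delta,\sigma)=\bigoplus_{\epsilon\in\Delta(\delta,\sigma,a)}\pH^b(\cF_\epsilon),
\qquad
C_{b,k}^a(\delta,\sigma)=\bigoplus_{\epsilon\in\Delta(\delta,\sigma,a)}\Gr_bM^k(\Delta^\epsilon)_\Q .
\]
Their differentials are the alternating sums of the restriction maps and of the star maps, respectively. The second complex is defined only when $\Sigma$ is projective, and it is purely tropical.

The first complex consists of semisimple perverse sheaves, so it splits, and taking its cohomology commutes with hypercohomology. For projective $\Sigma$, Lemma~\ref{lem:perverse} applied to the maps $Y_\epsilon\to X$ therefore gives
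\begin{equation}\label{eq:compare}
H^{i-b}\bigl(X,H^a(\cC_b^\bullet(\delta,\sigma))\bigr)=
\begin{cases}
H^a(C_{b,k}^\bullet(\delta,\sigma))\otimes\Lambda&\text{if }i=2k,\\
0&\text{if $i$ is odd.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:ss}
Let $u\colon U_\sigma\to X$ be the inclusion. Then
\[H^a(\cC_b^\bullet(\delta,\sigma))\cong\gr^W_b\bigl(u_!u^*\,\pH^{a+b}(\cF_\delta)\bigr).\]
\end{lem}

\begin{proof}
Let $\mathcal G$ be the extension by zero of the constant sheaf on $Y_\delta\cap f^{-1}(U_\sigma)$. By \eqref{eq:complement}, it has a \v Cech resolution with $a$-th term $\bigoplus_{\epsilon\in\Delta(\delta,\sigma,a)}\Lambda_{Y_\epsilon}$. Since $f$ is proper, $Rf_*\mathcal G=u_!u^*\cF_\delta$. The embedding $u$ is affine, so by (P4) we get a spectral sequence of mixed perverse sheaves
\[E_1^{a,b}=\cC_b^a(\delta,\sigma)\ \Longrightarrow\ u_!u^*\,\pH^{a+b}(\cF_\delta).\]
The term $E_1^{a,b}$ is pure of weight $b$. Hence all differentials after the first vanish, and the induced filtration on the abutment is the weight filtration.
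\end{proof}

\begin{prop}\label{prop:resolution}
The complex $\cC_d^\bullet(0,0)$ is a resolution of $\IC$. If $\Sigma$ is projective, then $C_{d,k}^\bullet(0,0)$ is exact in positive degrees, and
\[\IH^{2k}(\oZ)\cong H^0(C_{d,k}^\bullet(0,0))\otimes\Lambda .\]
In particular, $\dim\IH^{2k}(\oZ)=\sum_{\delta\in\Delta}(-1)^{\dim\delta}\dim\Gr_dM^k(\Delta^\delta)_\Q$ in that case.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:ss} with $\delta=\sigma=0$ and $b=d$. The complex $u^*\cF=\Lambda_Z$ is concentrated in perverse degree $d$. So $\cC_d^\bullet(0,0)$ is exact in positive degrees, and its zeroth cohomology is $\gr^W_d(u_!\Lambda_Z[d])$. This sheaf is semisimple and restricts to $\Lambda_Z[d]$ on $T$. It is a quotient of $u_!\Lambda_Z[d]$, since the latter has weights $\le d$. By adjunction it has no nonzero quotient supported on $X\setminus T$. Hence it is $\IC$. The remaining assertions follow from \eqref{eq:compare}.
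\end{proof}

If $\Sigma$ is not projective, there is no ample class on $X$ from which to read off the perverse filtration. We get around this by treating the charts $U_\sigma$ one at a time. Every cone $\sigma$ belongs to some projective fan $\Sigma_\sigma$, for instance the inner normal fan of the intersection of $\sigma^\vee$ with a rational cube centered at the origin. Choose a fan $\Delta_\sigma$ adapted to $\Sigma_\sigma$. Using the complexes of this pair of fans, define
\[
e_k(\sigma)=\sum_{\substack{\delta\in\Delta_\sigma\\ \delta\subseteq\sigma}}\ \sum_{a\ge0}(-1)^{\dim\delta+a}\dim H^a\bigl(C_{d-a,k}^\bullet(\delta,\sigma)\bigr).
\]
This number is computed from $\Trop(Z)$ and $\sigma$ alone.

\begin{thm}\label{thm:betti}
For every complete fan $\Sigma$, the groups $\IH^i(\oZ)$ vanish for odd $i$, and
\[\dim\IH^{2k}(\oZ)=\sum_{\sigma\in\Sigma}(-1)^{\codim\sigma}e_k(\sigma).\]
\end{thm}

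\begin{proof}
For a locally closed union of orbits $B\subseteq X$ put
\[\chi_w(B)=\sum_i(-1)^i\dim\gr^W_wH^i_c(B,\IC[-d]).\]
The group $\IH^i(\oZ)$ is pure of weight $i$, by \eqref{eq:decomp} and (P1). Hence $\chi_w(X)=(-1)^w\dim\IH^w(\oZ)$. The function $\chi_w$ is additive over orbits, and in a complete fan we have $\sum_{\sigma\ge\gamma}(-1)^{\codim\sigma}=1$ for every cone $\gamma$. Therefore
\[\chi_w(X)=\sum_{\sigma\in\Sigma}(-1)^{\codim\sigma}\chi_w(U_\sigma).\]
It remains to show that $\chi_w(U_\sigma)$ is zero for odd $w$ and equals $e_k(\sigma)$ for $w=2k$.

The number $\chi_w(U_\sigma)$ depends only on the closure of $Z$ in $U_\sigma$. We may thus replace $\Sigma$ and $\Delta$ by $\Sigma_\sigma$ and $\Delta_\sigma$. Apply the exact functor $u_!u^*$ to the resolution of Proposition~\ref{prop:resolution}. The terms with $\delta\not\subseteq\sigma$ disappear by \eqref{eq:complement}. Lemma~\ref{lem:ss} describes the weight graded pieces of the others. So in the Grothendieck group of mixed perverse sheaves on $X$ we have
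\[
[u_!u^*\IC]=\sum_{\delta\subseteq\sigma}\ \sum_{a\ge0}(-1)^{\dim\delta}\bigl[H^a(\cC^\bullet_{d-a}(\delta,\sigma))\bigr].
\]
The sheaf $\mathcal P=H^a(\cC^\bullet_{d-a}(\delta,\sigma))$ is pure of weight $d-a$, and $X$ is complete. The weight $w$ part of $H^*(X,\mathcal P[-d])$ is therefore $H^{w-(d-a)}(X,\mathcal P)$, placed in degree $w+a$. By \eqref{eq:compare} it vanishes for odd $w$, and for $w=2k$ it has dimension $\dim H^a(C^\bullet_{d-a,k}(\delta,\sigma))$. Summing with signs gives the claim.
\end{proof}

\subsection{Examples and conclusion}

\begin{ex}
Let $Z$ be the locus in the Grassmannian $G(2,n)\subseteq\PP^{\binom n2-1}$ where no Pl\"ucker coordinate $p_{ij}$ vanishes. The characters
\[\frac{p_{1i}}{p_{12}},\qquad t_i=\frac{p_{2i}}{p_{1i}}\quad(3\le i\le n),\qquad s_{ij}=\frac{p_{12}p_{ij}}{p_{1i}p_{1j}}\quad(3\le i<j\le n)\]
form a basis, and $Z$ is cut out by the equations $s_{ij}=t_j-t_i$. So $Z$ is linear, and Theorem~\ref{thm:smooth} realizes $A^*(G(2,n))$ as a ring of Lefschetz weights on the tropical Grassmannian. For $n\ge4$ this ring is not generated in degree one, so it is not a quotient of the Chow ring of any smooth toric variety.
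\end{ex}

The varieties in the next example are known in computer vision as multiview varieties; see \cite{AST13}.

\begin{ex}\label{ex:sharp}
Let $V$ be a three-dimensional vector space, and let $p_1,p_2,p_3\in\PP(V)$ be distinct points. Choose general linear forms $x_i,y_i$ vanishing at $p_i$. These six forms embed $V$ in $(\mathbb A^2)^3\subseteq(\PP^2)^3$, and we put $Z=V\cap\mathbb G_m^6$. Any three of the forms are independent. So $\Trop(Z)$ is the fan of the uniform matroid of rank $3$ on $6$ elements, whether or not the $p_i$ are collinear.

Let $B$ be the blow-up of $\PP(V\oplus K)=\PP^3$ at the three points, with hyperplane class $H$ and exceptional divisors $E_i$. Then $\oZ$ is the image of the map $h\colon B\to(\PP^2)^3$ given by the projections from the $p_i$.

Suppose that the $p_i$ are not collinear. Choose coordinates $(a:b:c:t)$ in which the projections are $(b:c:t)$, $(a:c:t)$ and $(a:b:t)$. The composite of $h$ with the Segre embedding is given by all cubic monomials except $a^3,b^3,c^3$. These span the complete linear system of $3H-E_1-E_2-E_3$, which is ample on the smooth toric variety $B$ and hence very ample. So $\oZ\cong B$, and $A^1(\oZ)$ has rank $4$.

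Suppose now that the $p_i$ lie on a line, with strict transform $C$. Then $(H-E_i)\cdot C=0$ for all $i$, so $h$ contracts $C$ to a point. Each $E_i$ maps isomorphically to the $i$-th factor. A point outside $C\cup E_1\cup E_2\cup E_3$ is recovered from its image as the intersection of the two distinct lines joining it to $p_1$ and $p_2$. Thus $B\to\oZ$ is surjective on points with values in any field; that is, it is an envelope. Hence $h^*\colon A^1(\oZ)\to A^1(B)$ is injective \cite{Kim92}. Its image contains the three classes $H-E_i$ and is orthogonal to $C$. So $A^1(\oZ)$ has rank $3$.

By Theorem~\ref{thm:smooth} the second closure must be singular. By Theorem~\ref{thm:betti} both closures have even intersection cohomology Betti numbers $1,4,4,1$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Theorem~\ref{thm:smooth}. Part (b) is Theorem~\ref{thm:betti} together with Proposition~\ref{prop:resolution}, since $H^0(C^\bullet_{d,k}(0,0))$ is the kernel in the statement. Part (c) is Example~\ref{ex:sharp}.
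\end{proof}

\begin{rem}\label{rem:quasilinear}
The proofs of (a) and (b) use the linearity of $Z$ only through Proposition~\ref{prop:input}. For a quasilinear variety over $\mathbb C$, Schock \cite{Sch21} proves that all strata are smooth, irreducible and quasilinear, that $A^*(X_{\Delta^\delta})\cong A^*(Y_\delta)\cong H^*(Y_\delta,\mathbb Z)$, and that $A^*(X_{\Delta^\delta})\cong M^*(\Delta^\delta)$. This gives Proposition~\ref{prop:input}, with the product of weights defined by the last isomorphism. So (a) and (b) hold for quasilinear $Z$ and every complete fan $\Sigma$.
\end{rem}

We end with the consequence for matroids.

\begin{cor}
Let $V\subseteq K^n$ and $V'\subseteq (K')^n$ be linear subspaces, over possibly different algebraically closed fields, that realize the same loopless matroid. Let $\Sigma$ be a complete fan in $\mathbb R^n$. Then the closures of $V\cap\mathbb G_m^n$ and $V'\cap\mathbb G_m^n$ in the toric varieties of $\Sigma$ have the same intersection cohomology Betti numbers. If both closures are smooth, their Chow rings are isomorphic.
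\end{cor}

\begin{proof}
The two varieties have the same tropicalization, namely the fan of the matroid. We can therefore make the same auxiliary choices for both and apply Theorems~\ref{thm:betti} and~\ref{thm:smooth}.
\end{proof}

\end{document}
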